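\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted Correlators and Dijkgraaf's Master Equation]
{Twisted Correlators and a Short Proof of Dijkgraaf's Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
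We give a short proof of Dijkgraaf's master equation for chiral deformations
on elliptic curves, in the form established by Gui, Li and Tang. We sum their
modified $A$-cycle integrals into a single correlator whose insertions are
dressed by the exponential of a zero mode. Ellipticity can be read off from
this formula. The contact equation then follows from Stokes' theorem and a
commutator identity, with no induction on the number of insertions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical background}

\subsubsection{Contact terms and the master equation}
A conformal field theory on the torus $E_\tau=\C/(\Z+\Z\tau)$ can be perturbed
by holomorphic fields $v_i$ in two ways. One may integrate the fields over the
surface, with couplings $t^i$, or along the $A$-cycle, with couplings $s^i$.
Following Douglas \cite{Dou}, one converts the first kind of integral into the
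second by Stokes' theorem, and the poles leave contact terms behind. Dijkgraaf
\cite{Dij} argued that, if the simple poles of the operator products are total
derivatives, the partition function with both sets of couplings obeys
\begin{equation}\label{master}
\frac{\p Z}{\p t^i}=\frac{\p Z}{\p s^i}
+\kappa\sum_{j,k}c_{ij}^k\Big(s^j\frac{\p}{\p s^k}+t^j\frac{\p}{\p t^k}\Big)Z,
\qquad \kappa=\frac{1}{2\sqrt{-1}\,\im\tau}.
\end{equation}
Here $c_{ij}^k$ are the structure constants of the contact terms.

\subsubsection{The theorem of Gui, Li and Tang}
Equation \eqref{master} was made into a theorem in \cite{GLT}, which contains
the only complete proof known to us. Surface integrals are understood there as
the regularized integrals of Li--Zhou \cite{LZ21}. The difficulty is that an
$A$-cycle integral is no longer elliptic in the remaining variables, so it
cannot be followed by a surface integral. Gui, Li and Tang therefore replace
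the iterated $A$-cycle integral by a modified integral $\wh A_N$, a sum over
all ways of attaching some of the contours to the remaining points.

Their proof \cite[Section 3.6]{GLT} is an induction on the number of contours,
which establishes ellipticity together with a recursion for $\wh A_N$. The
inductive step uses an integration formula, three lemmas for three types of
collision, and a commutation rule for arbitrary products of contact operators.
A second induction removes total derivatives.

\subsubsection{Related work}
Torus correlators with zero modes inserted, and their failure to be elliptic,
appear in \cite{GHJ,AK}. Restoring ellipticity by means of $\im z/\im\tau$ is a
familiar device; see \cite{BL} for the Kronecker function and
\cite{LZ21,LZ23} for regularized integrals. Ashok, Sengupta, Sudhakar and Watts
\cite{ASSW} study the modular transformation of generalized Gibbs ensembles by
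Zhu recursion, without assuming Dijkgraaf's condition. Sengupta \cite{Sen}
proposes an extension to correlators in which the insertions are acted on by a
dressing operator. These two papers concern the exchange of the $A$- and
$B$-cycles rather than the mixed integrals considered here.

\subsection{Main results}
We keep the definitions of \cite{GLT}; they are recalled in Sections
\ref{local} and \ref{global}. Thus $\cA$ is a space of fields satisfying
Dijkgraaf's condition, $B$ and $C$ are its contact operators, and $[a]$ is a
genus one conformal block evaluated on $a\in\cA^{\otimes(m+n)}$. The points
labelled by $M=\{1,\dots,m\}$ are to be integrated over the surface, and those
labelled by $N=\{m+1,\dots,m+n\}$ along the $A$-cycle.

The new ingredient is a closed formula for $\wh A_N$. Put
$x=\sum_{l\in N}\eps_la_l$ with $\eps_l^2=0$, and let $[\,\cdot\,]_x$ be the
correlator with $\exp\oint_Ax$ inserted. Write $y=\im z/\im\tau$.

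\begin{thm}[Theorem \ref{closed}]\label{intro1}
The modified integral $\wh A_N[a]$ is the coefficient of
$\prod_{l\in N}\eps_l$ in
\[
[\wh a_1,\dots,\wh a_m]_x,\qquad
\text{where}\quad \wh b=e^{y\,x_{(0)}}(b+\kappa B_xb).
\]
It is almost-meromorphic and elliptic.
\end{thm}

Ellipticity holds because $[\,\cdot\,]_x$ has monodromy $e^{-x_{(0)}}$ under
$z\mapsto z+\tau$, while $y$ increases by one. Since $\wh b$ involves only one
point, the surface integral $E_m$ over $z_m$ can be computed for all $N$ at
once, and all collisions are covered by the single identity \eqref{key}. This
gives the recursion of \cite[Theorem 1.2]{GLT}.

\begin{thm}[Theorem \ref{recursion}]\label{intro2}
For $m\geq1$,
\[
E_m\wh A_N[a]=\wh A_{N\cup\{m\}}[a]+\kappa\sum_{j\neq m}\wh A_N[C_{m\to j}a].
\]
\end{thm}

The main theorem of \cite{GLT}, their Theorem 1.3, is a direct consequence.

\begin{thm}[Theorems \ref{contact} and \ref{masterthm}]\label{intro3}
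The mixed correlators $\langle a\rangle_{m,n}=E_1\cdots E_m\wh A_N[a]$ satisfy
the contact equation \eqref{contacteq}, and their generating function $Z(s,t)$
satisfies the master equation \eqref{master}.
\end{thm}

We use no result of \cite{GLT}. The outside inputs are three standard vertex
algebra identities and the existence and Fubini theorems of \cite{LZ21}, which
are already needed to define the correlators. The contact term relations
\cite[Theorem 1.1]{GLT} come out as a by-product (Corollary \ref{relations}).

One side assertion of \cite[Theorem 1.2]{GLT} is not reproved, namely that
$\wh A_N$ again satisfies the axioms (4) and (5) of a conformal block.
Appendix \ref{axioms} shows that it fails in general. It plays no role in
Theorem \ref{intro3}.

\subsection{Organization}
Section \ref{local} derives the local identities for $B$ and $C$. Section
\ref{global} introduces the twisted correlators, proves the closed formula and
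deduces the master equation from the recursion. The recursion itself is proved
in Subsection \ref{proofsec}.

\section{Dijkgraaf's condition and the contact operators}\label{local}

In this section we fix the algebraic setting and prove the one local lemma
that we need.

\subsection{Vertex algebra conventions}
Let $V=\bigoplus_{n\geq0}V_n$ be a conformal vertex algebra with translation
operator $T$ and conformal vector $\omega$. Thus $\omega_{(0)}=T$, the operator
$\omega_{(1)}$ acts on $V_n$ by $n$, and $a_{(n)}b$ has degree
$\deg a+\deg b-n-1$. For $m,n\geq0$ we have \cite{FBZ}
\begin{align}
(Ta)_{(n)}&=[T,a_{(n)}]=-n\,a_{(n-1)},\label{transl}\\
[a_{(m)},b_{(n)}]&=\sum_{j\geq0}\binom mj(a_{(j)}b)_{(m+n-j)},\label{comm}\\
b_{(n)}a&=\sum_{j\geq0}\frac{(-1)^{n+j+1}}{j!}\,T^j(a_{(n+j)}b).\label{skew}
\end{align}

\subsection{The integrable condition}

\begin{defn}\label{condition}
Let $\cA\subset V$ be a graded subspace closed under $T$ and under the products
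$a_{(n)}b$ with $n\geq0$. It satisfies \emph{Dijkgraaf's condition} if
$\cA_1=0$ and $a_{(0)}b\in T\cA$ for all $a,b\in\cA$.
\end{defn}

In \cite{GLT} the space $\cA$ is a vertex subalgebra, which is a special case.
We write $\cA_+=\bigoplus_{n\geq2}\cA_n$, and $a\equiv b$ if $a-b\in T\cA$. For
the master equation one also fixes elements $v_i\in\cA_+$, $i\in\N$, and
constants $c_{ij}^k$, finitely many nonzero for each $(i,j)$, such that
\begin{equation}\label{structure}
v_{j\,(0)}v_i-T\sum_kc_{ij}^kv_k\in T^2\cA .
\end{equation}

If $Ta=0$, then $a_{(n)}=0$ for $n\geq0$ by \eqref{transl}, and so
$b_{(n)}a=0$ for all $b\in V$ and $n\geq0$ by \eqref{skew}. Taking $b=\omega$,
$n=1$ shows that $T$ is injective on $\cA_+$. On the other hand
$T\cA_0\subset\cA_1=0$. Hence $T:\cA_+\to T\cA$ is bijective and all
nonnegative products with $\cA_0$ vanish. By degree, $a_{(1)}b\in\cA_+$ for all
$a,b\in\cA$.

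\subsection{The operators $B$, $C$ and their relations}

\begin{defn}
For $a\in\cA$, define $B_a,C_a:\cA\to\cA_+$ by
\[
TB_a=a_{(0)},\qquad C_a=a_{(1)}-B_a .
\]
On tensors, $B_{i\to j}$ replaces the factor $a_j$ by $B_{a_i}a_j$ and deletes
the factor $a_i$. The operation $C_{i\to j}$ is defined in the same way.
\end{defn}

\begin{lem}\label{alg}
For $a,b\in\cA$ we have
\begin{enumerate}
\item $B_{Ta}=0$, $\ B_aT=a_{(0)}$, and $[a_{(0)},b_{(0)}]=[B_a,B_b]=0$;
\item $C_ab\equiv B_ba$;
\item $[a_{(1)},b_{(0)}]=(B_ba)_{(0)}$;
\item $a_{(1)}B_b=B_bC_a+B_{B_ba}$.
\end{enumerate}
\end{lem}

\begin{proof}
Identities in $\cA_+$ may be checked after applying $T$.

(1) By \eqref{transl}, $(Ta)_{(0)}=0$ and $T$ commutes with $a_{(0)}$. This
gives the first two claims. Next,
$[a_{(0)},b_{(0)}]=(TB_ab)_{(0)}=0$, so $T^2B_aB_b=a_{(0)}b_{(0)}$ is symmetric
in $a,b$.

(2) By \eqref{skew}, $b_{(0)}a=-a_{(0)}b+T(a_{(1)}b)+T^2c$ with $c\in\cA$.
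Hence $B_ba=C_ab+Tc$.

(3) We have
$[a_{(1)},b_{(0)}]=-(b_{(0)}a)_{(1)}=-(TB_ba)_{(1)}=(B_ba)_{(0)}$.

(4) Since $Ta_{(1)}=a_{(1)}T-a_{(0)}$,
\[
T(a_{(1)}B_b-B_bC_a)=[a_{(1)},b_{(0)}]-T[B_a,B_b]=(B_ba)_{(0)}.\qedhere
\]
\end{proof}

By (2) and \eqref{structure},
\begin{equation}\label{Cv}
C_{v_i}v_j\equiv B_{v_j}v_i\equiv\sum_kc_{ij}^kv_k .
\end{equation}
Part (2) goes back to \cite[(2.10)]{Dij}, and (4) is a rearrangement of the
second contact term relation of \cite{GLT}. For completeness we derive all
three of those relations, although the proof of the master equation needs only
the lemma.

\begin{cor}[Contact term relations]\label{relations}
For $a,b,c\in\cA$,
\begin{gather*}
[B_a,B_b]=0,\qquad [C_a,B_b]+B_aB_b=B_{C_ab},\\
[C_a,C_b]\,c\equiv(C_{C_ab}-C_{C_ba})\,c .
\end{gather*}
\end{cor}

\begin{proof}
The first two follow from (1), (2) and (4). They give
$[a_{(1)},B_b]-[b_{(1)},B_a]=B_d$ with $d=C_ab-B_ab$, while
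$[a_{(1)},b_{(1)}]=d_{(1)}$ by \eqref{transl} and \eqref{comm}. Hence
$[C_a,C_b]=C_d$. Finally $d\equiv C_ab-C_ba$, and $C_{Te}=-e_{(0)}$ takes
values in $T\cA$ for $e\in\cA$.
\end{proof}

\section{Genus one correlators and the master equation}\label{global}

We first recall the conformal blocks and the two kinds of integral. We then sum
the modified $A$-cycle integrals and prove the main theorems. Throughout,
$y=\im z/\im\tau$, $y_k=y(z_k)$ and $\p_k=\p/\p z_k$, so that
\[
\p_zy=\kappa=-\p_{\bar z}y,\qquad
\vol:=\frac{\sqrt{-1}\,dz\wedge d\bar z}{2\im\tau}=-\kappa\,dz\wedge d\bar z .
\]
The \emph{diagonals} are the loci $z_j-z_k\in\Z+\Z\tau$, $j\neq k$, and
$\mathbf H$ is the upper half plane.

\subsection{Conformal blocks on the torus}
A genus one conformal block \cite{Zhu} assigns to $a_1,\dots,a_n\in\cA$ a
meromorphic function $[a_1,\dots,a_n]$ of
$(z_1,\dots,z_n,\tau)\in\C^n\times\mathbf H$. It is elliptic in each $z_k$ and
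has poles only on the diagonals. We use only the following axioms.
\begin{enumerate}
\item[(S1)] It is multilinear, and invariant under permutations of the pairs
$(a_k,z_k)$.
\item[(S2)] $\p_1[a_1,a_2,\dots]=[Ta_1,a_2,\dots]$.
\item[(S3)] For $r=0,1$ and a small counterclockwise circle around $z_2$,
\[
\oint(z_1-z_2)^r\,[a_1,a_2,a_3,\dots]\,dz_1=[a_{1\,(r)}a_2,a_3,\dots].
\]
\end{enumerate}

\begin{rmk}
In (S3) we follow \cite{GLT}, where the factor $2\pi\sqrt{-1}$ between residues
and contour integrals is suppressed. A block $S_n$ in the usual normalization
gives such a system $(2\pi\sqrt{-1})^{-n}S_n$. Also, we delete a tensor factor
where \cite{GLT} replace it by the vacuum. This changes nothing, by their
vacuum axiom and because $B_a|0\rangle=0$ and $\int_{E_\tau}\vol=1$.
\end{rmk}

\subsection{Regularized integrals and $A$-cycle integrals}
Consider functions $F$ on $E_\tau^m$ which are locally a smooth function
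divided by a product of powers of the $z_j-z_k$. The regularized integral
$E_kF$ is the principal value
\[
E_kF=\lim_{\rho\to0}\int_{\{z_k\,:\,|z_k-z_j|>\rho\text{ for }j\neq k\}}F\,\vol_k ,
\]
where distances are measured on $E_\tau$. We quote the following result.

\begin{thm}[{\cite[Section 2]{LZ21}; see also \cite[Theorem 2.1]{Zhou}}]
\label{fubini}
The limit exists and is a function of the same type in the remaining variables.
Iterated regularized integrals do not depend on the order of integration.
\end{thm}

Let $f$ be meromorphic and $g$ smooth near $p$. On the circles $|z-p|=\rho$,
\begin{equation}\label{circles}
\lim_{\rho\to0}\oint gf\,d\bar z=0,\qquad
\lim_{\rho\to0}\oint yf\,dz=\oint\big(y(p)+\kappa(z-p)\big)f\,dz .
\end{equation}
Indeed, take $p=0$ and expand $f$, $g$ and $y$. For $j\in\Z$ and $k\geq0$, the
integrals $\oint z^j\bar z^k\,d\bar z$ and $\oint z^j\bar z\,dz$ are either
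zero or $O(\rho^2)$. Since $\p_zF\,dz\wedge d\bar z=d(F\,d\bar z)$, the first
limit and Stokes' theorem give
\begin{equation}\label{total}
E_k\,\p_kF=0 .
\end{equation}

For real $h$, let $A_h$ be the segment from $h\tau$ to $h\tau+1$, on which
$y=h$. In a multiple integral along $A_h$, the contours are displaced slightly
to distinct heights. Their order is irrelevant. Indeed, by (S3), exchanging two
adjacent contours carrying $a$ and $b$ contributes one contour carrying
$\pm a_{(0)}b\in T\cA$, and this integrates to zero by (S2).

For a set $J$ of labels, $A_J[a]$ denotes the integral of $[a]$ along $A_0$ in
the variables $z_l$, $l\in J$. It is defined first for the remaining points in
the strip $0<y_k<1$, and then continued meromorphically. The next subsection
constructs this continuation.

\subsection{Twisted correlators}
Let $R$ be a commutative algebra generated by finitely many $\eps_l$ subject to
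$\eps_l^2=0$, and extend all operations $R$-linearly. Let $x\in\cA\otimes R$
have no constant term, and put $Q=x_{(0)}$. All series below are then finite
sums. If $y_k-h\notin\Z$ for all $k$, set
\begin{gather}
\Phi_h(b_1,\dots,b_m)=\sum_{n\geq0}\frac1{n!}\oint_{A_h}\!\cdots\oint_{A_h}
[b_1,\dots,b_m,\underbrace{x,\dots,x}_{n}],\notag\\
[b_1,\dots,b_m]_x=\Phi_h\big(e^{-\lfloor y_1-h\rfloor Q}b_1,\dots,
e^{-\lfloor y_m-h\rfloor Q}b_m\big),\label{twisted}
\end{gather}
where the $n$ copies of $x$ are integrated. On its domain of definition,
$\Phi_h$ is elliptic in each $z_k$.

\begin{lem}\label{monodromy}
The twisted correlator \eqref{twisted} is independent of $h$. It is meromorphic
on $\C^m\times\mathbf H$, has poles only on the diagonals, and satisfies
{\rm(S1)--(S3)}. It has period $1$ in each $z_k$, and the shift
$z_k\mapsto z_k+\tau$ has the effect of replacing $b_k$ by $e^{-Q}b_k$.
\end{lem}

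\begin{proof}
By Cauchy's theorem, \eqref{twisted} is locally constant in $h$. Let $h$
increase from $h_-$ to $h_+$ through one excluded value $h_0$. Let $Q'$ be the
sum of the operators $Q$ acting in the slots $k$ with $y_k\in h_0+\Z$. Raise
the $n$ contours one at a time, the highest first, so that they never meet.
Each becomes the raised contour plus counterclockwise circles around the points
it passes. By (S3) these circles act as $Q'$, so the binomial theorem gives
\[
\Phi_{h_-}(b)=\Phi_{h_+}(e^{Q'}b).
\]
In exactly the same slots $\lfloor y_k-h\rfloor$ drops by one. Hence
\eqref{twisted} is unchanged.

Near any point of $\C^m\times\mathbf H$ we may use a fixed $h$. The integer
parts are then constant and the contours avoid the poles, which proves
meromorphy. The behaviour under shifts is read off from \eqref{twisted}. On the
strip $0<y_k<1$ the correlator equals $\Phi_0$, which inherits (S1)--(S3).
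These identities persist under analytic continuation.
\end{proof}

Write $\eps_J=\prod_{l\in J}\eps_l$. For $x=\sum_{l\in N}\eps_la_l$, taking
$h=0$ shows that
\begin{equation}\label{generating}
[b_1,\dots,b_m]_x=\sum_{J\subset N}\eps_J\,A_J[b_1,\dots,b_m,(a_l)_{l\in J}].
\end{equation}

We also allow insertions that are polynomials in $y$, with $y$ evaluated at
$y_k$ in the $k$-th slot. Then $\p_k$ acts on that slot as $T+\kappa\p_y$. By
Lemma \ref{monodromy},
\begin{equation}\label{elliptic}
[e^{yQ}b_1,\dots,e^{yQ}b_m]_x\quad\text{is elliptic in every }z_k
\end{equation}
for all $b_1,\dots,b_m\in\cA\otimes R$.

\subsection{A closed formula for the modified $A$-cycle integrals}
Let $M=\{1,\dots,m\}$, $N=\{m+1,\dots,m+n\}$ and
$a=a_1\otimes\dots\otimes a_{m+n}\in\cA^{\otimes(m+n)}$.

\begin{defn}[\cite{GLT}]\label{modified}
Put $D_{0,k}F=F$ and $D_{r,k}F=\p_k(y_k^r\,\p_k^{r-1}F)$ for $r\geq1$. The
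\emph{modified $A$-cycle integral} is
\[
\wh A_N[a]=\sum_{I\subset N}\ \sum_{\phi:I\to M}\
\Big(\prod_{k\in M}D_{|\phi^{-1}(k)|,k}\Big)
A_{N\setminus I}\Big[\prod_{l\in I}B_{l\to\phi(l)}\,a\Big].
\]
\end{defn}

The operators in the last product commute by Lemma \ref{alg}(1). To sum this
expression, define for $b\in\cA$
\[
\wh b=e^{yQ}(1+\kappa B_x)\,b,\qquad
\Gamma b=\sum_{r\geq1}\frac{y^r}{r!}\,Q^{r-1}B_xb .
\]
Since $T\Gamma b=(e^{yQ}-1)b$ and $\p_y\Gamma b=e^{yQ}B_xb$, we have
\begin{equation}\label{primitive}
\wh b=b+(T+\kappa\p_y)\,\Gamma b .
\end{equation}
Recall that a function is \emph{almost-meromorphic} if it is a polynomial in
the $y_k$ and $1/\im\tau$ with meromorphic coefficients.

\begin{thm}\label{closed}
Let $x=\sum_{l\in N}\eps_la_l$. Then $\wh A_N[a]$ is the coefficient of
$\eps_N$ in
\[
\Psi_x(a_1,\dots,a_m):=[\wh a_1,\dots,\wh a_m]_x .
\]
It is almost-meromorphic and elliptic, with poles only on the diagonals.
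\end{thm}

\begin{proof}
A pair $(I,\phi)$ is a decomposition of $N$ into the possibly empty sets
$N\setminus I,\phi^{-1}(1),\dots,\phi^{-1}(m)$. Moreover
$B_x^r/r!=\sum_{|J|=r}\eps_J\prod_{l\in J}B_{a_l}$. By \eqref{generating},
$\wh A_N[a]$ is therefore the coefficient of $\eps_N$ in
\[
\sum_{r_1,\dots,r_m\geq0}\ \prod_{k\in M}\frac{D_{r_k,k}}{r_k!}\
[B_x^{r_1}a_1,\dots,B_x^{r_m}a_m]_x .
\]
As $T^{r-1}B_x^r=Q^{r-1}B_x$, the sum over $r_k$ puts
$a_k+(T+\kappa\p_y)\Gamma a_k=\wh a_k$ in the $k$-th slot. The last sentence of
the theorem follows from Lemma \ref{monodromy} and \eqref{elliptic}.
\end{proof}

In particular the regularized integrals of $\wh A_N[a]$ are defined. They obey
the following recursion, which we prove in Subsection \ref{proofsec}.

\begin{thm}\label{recursion}
For $m\geq1$,
\[
E_m\wh A_N[a]=\wh A_{N\cup\{m\}}[a]
+\kappa\sum_{j\in M\cup N,\ j\neq m}\wh A_N[C_{m\to j}a].
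\]
\end{thm}

\subsection{The mixed partition function and the master equation}

\begin{defn}[\cite{GLT}]
The \emph{mixed correlators} are
$\langle a\rangle_{m,n}=E_1\cdots E_m\wh A_N[a]$. With $t=\sum_it^iv_i$ and
$s=\sum_is^iv_i$, the \emph{mixed partition function} is the formal series
\[
Z(s,t)=\sum_{m,n\geq0}Z_{m,n},\qquad
Z_{m,n}=\frac1{m!\,n!}\langle t^{\otimes m}\otimes s^{\otimes n}\rangle_{m,n}.
\]
\end{defn}

By Theorems \ref{fubini} and \ref{closed}, $\langle a\rangle_{m,n}$ is
symmetric in its first $m$ arguments and in its last $n$ arguments.

\begin{thm}[Contact equation]\label{contact}
Let $m\geq1$ and $v=v_{k_1}\otimes\dots\otimes v_{k_{m+n}}$. Let $v^{(j,l)}$ be
obtained from $v$ by replacing the $j$-th factor by $v_l$ and deleting the
$m$-th factor. Then
\begin{equation}\label{contacteq}
\langle v\rangle_{m,n}=\langle v\rangle_{m-1,n+1}
+\kappa\sum_{j\neq m}\sum_lc_{k_mk_j}^l\,\langle v^{(j,l)}\rangle_{m-1,n}.
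\end{equation}
\end{thm}

\begin{proof}
Apply $E_1\cdots E_{m-1}$ to Theorem \ref{recursion}. In view of \eqref{Cv}, it
remains to see that a mixed correlator vanishes if one argument is $a_j=Tb$. If
$j\in N$, each term of Definition \ref{modified} contains either the contour
integral of $Tb$ or the operator $B_{Tb}$, and both vanish. If $j\in M$, then
\[
\wh{Tb}=e^{yQ}(T+\kappa Q)b=(T+\kappa\p_y)\,e^{yQ}b .
\]
By \eqref{elliptic} the integrand is $\p_j$ of an elliptic function. We
integrate over $z_j$ first and use \eqref{total}.
\end{proof}

\begin{thm}[Dijkgraaf's master equation]\label{masterthm}
For every $i\in\N$,
\[
\frac{\p Z}{\p t^i}=\Big[\frac{\p}{\p s^i}
+\kappa\big(L_i^{(s)}+L_i^{(t)}\big)\Big]Z,
\]
where $L_i^{(s)}=\sum_{j,k}c_{ij}^ks^j\frac{\p}{\p s^k}$ and
$L_i^{(t)}=\sum_{j,k}c_{ij}^kt^j\frac{\p}{\p t^k}$.
\end{thm}

\begin{proof}
Apply \eqref{contacteq}, extended multilinearly, to
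$\langle t^{\otimes m}\otimes v_i\otimes s^{\otimes n}\rangle_{m+1,n}/(m!\,n!)$.
By symmetry of the correlators, the result is
\[
\frac{\p Z_{m+1,n}}{\p t^i}=\frac{\p Z_{m,n+1}}{\p s^i}
+\kappa\big(L_i^{(s)}+L_i^{(t)}\big)Z_{m,n}.
\]
Now sum over $m,n\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{recursion}}\label{proofsec}
Put $x=\sum_{l\in N}\eps_la_l$, $u=a_m$ and $w=u+\kappa B_xu$. Let $\delta_w$
be the derivative with respect to $x$ in the direction $w$. That is,
$F(x+\eps w)=F(x)+\eps\,\delta_wF(x)$ for a new variable $\eps$ with
$\eps^2=0$. We shall prove
\begin{multline}\label{summed}
E_m\Psi_x(a_1,\dots,a_{m-1},u)=\delta_w\Psi_x(a_1,\dots,a_{m-1})\\
+\kappa\sum_{k<m}\Psi_x(a_1,\dots,C_ua_k,\dots,a_{m-1}).
\end{multline}
Both sides are elliptic and continuous away from the diagonals, so we may
assume $0<y_k<1$ for $k<m$.

\medskip\noindent\textbf{Step 1: Stokes' theorem.}
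Write $z=z_m$ and $\{c\}=[\wh a_1,\dots,\wh a_{m-1},c]_x$, with $c$ inserted at
$z$. On the cylinder $\{0\leq y\leq1\}/\Z$, consider the form
\[
\alpha=y\,\{u\}\,dz+\kappa\,\{\Gamma u\}\,d\bar z .
\]
Its only poles are at $z_1,\dots,z_{m-1}$. Since $\{u\}$ is meromorphic in $z$,
equation \eqref{primitive} gives
\[
d\alpha=\kappa\big(\{u\}+\p_z\{\Gamma u\}\big)\,dz\wedge d\bar z
=-\{\wh u\}\vol .
\]
The form $\alpha$ vanishes on the lower boundary $A_0$. Hence
\[
E_m\{\wh u\}=\int_{A_1}\alpha
+\sum_{k<m}\ \lim_{\rho\to0}\oint_{|z-z_k|=\rho}\alpha .
\]
On $A_1$ we have $y=1$, $d\bar z=dz$ and $\Gamma u\equiv B_xu$, because $Q$
takes values in $T\cA\otimes R$. So the first term is $\int_{A_1}\{w\}\,dz$. We
evaluate the circles by \eqref{circles} and (S3), and obtain
\begin{equation}\label{stokes}
E_m\{\wh u\}=\int_{A_1}\{w\}\,dz+\sum_{k<m}
\big[\wh a_1,\dots,(y\,u_{(0)}+\kappa u_{(1)})\,\wh a_k,\dots,\wh a_{m-1}\big]_x .
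\end{equation}

To identify the first term, use \eqref{twisted} with a small $h>0$. All the
integer parts are then zero. As $\Phi_h$ is elliptic in $z$, we may replace
$A_1$ by $A_0$, which is one more contour next to those carrying $x$. The order
of the contours is irrelevant. Thus the first term of \eqref{stokes} is
$\delta_w[\wh a_1,\dots,\wh a_{m-1}]_x$, computed with the insertions $\wh a_k$
held fixed.

\medskip\noindent\textbf{Step 2: the commutator.}
We claim that, for $b\in\cA$,
\begin{equation}\label{key}
(y\,u_{(0)}+\kappa u_{(1)})\,\wh b=\delta_w\wh b+\kappa\,\wh{C_ub}.
\end{equation}
By Lemma \ref{alg}(3), $[u_{(1)},Q]=(B_xu)_{(0)}$. Since all zero modes
commute,
\[
(y\,u_{(0)}+\kappa u_{(1)})\,e^{yQ}=e^{yQ}(y\,w_{(0)}+\kappa u_{(1)}).
\]
By Lemma \ref{alg}(4) and $u_{(1)}=B_u+C_u$,
\[
u_{(1)}(1+\kappa B_x)=B_w+(1+\kappa B_x)\,C_u .
\]
The left side of \eqref{key} is therefore
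$y\,w_{(0)}\wh b+\kappa e^{yQ}B_wb+\kappa\,\wh{C_ub}$. The first two terms add
up to $\delta_w\wh b$, which proves the claim. Substituting \eqref{key} into
\eqref{stokes} and applying the Leibniz rule gives \eqref{summed}.

\medskip\noindent\textbf{Step 3: coefficients.}
The direction $w$ enters $\delta_w\Psi_x$ only through its contour integral,
$w_{(0)}$ and $B_w$. All three vanish on $T\cA$. By Lemma \ref{alg}(2) we may
therefore replace $w$ by
\[
u+\kappa C_ux=u+\kappa\sum_{l\in N}\eps_l\,C_ua_l .
\]
Now take the coefficient of $\eps_N$ in \eqref{summed} and use Theorem
\ref{closed}. The left side gives $E_m\wh A_N[a]$. The term $\delta_u\Psi_x$
gives $\wh A_{N\cup\{m\}}[a]$, with $\eps$ in the role of $\eps_m$. The term
$\eps_l\,\delta_{C_ua_l}\Psi_x$ gives $\wh A_N[C_{m\to l}a]$, with $\eps$ in
the role of $\eps_l$. The $k$-th term of the last sum gives
$\wh A_N[C_{m\to k}a]$. This is Theorem \ref{recursion}. \qed

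\appendix

\section{The conformal block axioms for modified integrals}\label{axioms}

Theorem 1.2 of \cite{GLT} also states that $\wh A_N$ satisfies the axioms
(1)--(5) of a conformal block in the variables labelled by $M$. Axioms (1)--(3)
are multilinearity, symmetry and the vacuum axiom. They are inherited from the
block by Theorem \ref{closed}, since $\wh{|0\rangle}=|0\rangle$. Axioms (4) and
(5) contain (S2) and (S3). These hold for the twisted correlators, but the
dressing $b\mapsto\wh b$ does not preserve them.

Take $\cA=\C|0\rangle\oplus\C[T]\omega$ and a block with $[\omega]\neq0$, such
as that of the free boson. Let $M=\{1,2\}$ and $N=\{3\}$. Since $B_\omega$ is
the identity on $\cA_+$,
\[
F:=\wh A_N[\omega,\omega,\omega]=A_N[\omega,\omega,\omega]
+\p_1\big(y_1[\omega,\omega]\big)+\p_2\big(y_2[\omega,\omega]\big).
\]
Using (S2), (S3) and \eqref{circles}, one finds
\begin{gather*}
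\p_1F-\wh A_N[T\omega,\omega,\omega]=\kappa\,\p_1[\omega,\omega],\\
\lim_{\rho\to0}\oint_{|z_1-z_2|=\rho}(z_1-z_2)F\,dz_1
-\wh A_N[\omega_{(1)}\omega,\omega]=-2\kappa\,[\omega].
\end{gather*}
Both right sides are nonzero, the first because $[\omega,\omega]$ has a pole by
(S3).

The same failure occurs when $\cA$ is a vertex subalgebra. Let $W\subset V$ be
the vertex subalgebra generated by $\omega$. In $V\otimes\C[\theta]/(\theta^4)$,
with $\theta$ of degree zero, consider the vertex subalgebra
\[
\C|0\rangle+\theta\,\C[T]\omega+\theta^2W+\theta^3W .
\]
It satisfies Dijkgraaf's condition, by $\omega_{(0)}=T$ and \eqref{skew}.
Extend the block $\C[\theta]$-multilinearly and take the coefficient of
$\theta^3$. With $\theta\omega$ in each of the three slots, the computation
above is unchanged.

\end{document}
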